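\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}
\let\eps\varepsilon

\title{A short proof of the tripartite Ramsey theorem for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ottcher, Hladk\'y and Piguet showed that, however the edges of $K_{n,n,n}$ are coloured with two colours, a single colour contains every tree with at most $(3-\mu)n/2$ vertices and maximum degree at most $n^{\alpha}$, where $\alpha=\alpha(\mu)>0$ and $n$ is large. We give a short proof, which uses only the regularity lemma, Hall's theorem and Chebyshev's inequality.
\end{abstract}

\maketitle

\section{Introduction and results}

For a graph $G$ and a family of graphs $\mathcal F$, the notation $G\rightarrow\mathcal F$ means that every colouring of $E(G)$ with red and green has one colour containing all members of $\mathcal F$. We write $\mathcal T_t^\Delta$ for the family of $t$-vertex trees with no degree exceeding $\Delta$. By the recently proved Erd\H{o}s--S\'os theorem (see~\cite{Wood}), the majority colour of $K_{3n}$ contains all trees on at most $3n/2$ vertices. In $K_{n,n,n}$ the same argument stops at $n+1$ vertices. Schelp conjectured that for trees of bounded degree one can nevertheless get close to $3n/2$. B\"ottcher, Hladk\'y and Piguet proved this in the following stronger form.

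\begin{theorem}[\cite{BHP}]\label{thm:main}
For every $\mu>0$ there exist $\alpha>0$ and $n_0$ such that
\[
K_{n,n,n}\rightarrow\mathcal T_t^\Delta
\]
whenever $n\ge n_0$, $\Delta\le n^\alpha$ and $t\le(3-\mu)n/2$.
\end{theorem}

Paths in two-coloured $K_{n,n,n}$ were studied in~\cite{GRSS}, and connected matchings in two-coloured complete multipartite graphs in~\cite{BKLL}. Katz, Pavez-Sign\'e and Skokan~\cite{KPS} recently settled a related question of Schelp on trees in $N$-vertex host graphs of minimum degree $3N/4$. Their result does not apply to $K_{n,n,n}$, and we know of no proof of Theorem~\ref{thm:main} other than the original one.

In this note we give a much shorter proof. Like~\cite{BHP}, it builds on \L{}uczak's method~\cite{Luczak} of finding a connected monochromatic structure in a reduced graph. In~\cite{BHP} the structure is either an odd connected matching, or a connected matching together with a connected system of stars with up to three leaves. It is found by a long stability argument involving two families of extremal colourings, and the embedding then depends on the outcome and on how balanced the tree is. We use one structure for all colourings and all trees: a set of oriented edges which we call a \emph{frame}. Since an edge may be used in either or both orientations, the relevant matching problem is bipartite. A short argument with Hall's theorem then takes the place of the stability analysis.

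Several ingredients come from earlier work. Our embedding lemma follows the scheme of~\cite{BHP}: cut the tree, distribute the pieces at random, join them along walks, and embed greedily with some space set aside. Related lemmas appear in~\cite{BPS,KPS}, and weighted versions of matchings were used to embed trees in~\cite{HLT,DPRS}. The reduction to colourings with one non-trivial component in each colour has a counterpart in~\cite{BKLL}. Finally, the explicit colourings at the end of our argument are relatives of the spider and pyramid configurations of~\cite{BHP}. We use no result from these papers.

Section~\ref{sec:def} contains the tools. In Section~\ref{sec:frames} we define frames and state the lemma that provides them. In Section~\ref{sec:proof} we state the embedding lemma and deduce Theorem~\ref{thm:main}. The two lemmas are proved in Sections~\ref{sec:emb} and~\ref{sec:comb}.

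\section{Definitions and tools}\label{sec:def}

A \emph{coloured graph} is a graph each of whose edges is red or green. We write $H[X]$ for the subgraph of $H$ induced by $X$, and $H[X,Y]$ for the bipartite subgraph between disjoint sets $X$ and~$Y$. The set of vertices with a neighbour in $X$ is denoted by $\mathrm N(X)$. It may intersect $X$.

\subsection{Regularity}

The density of a pair $(U,W)$ of disjoint vertex sets is $d(U,W)=e(U,W)/(|U||W|)$. The pair is \emph{$\eps$-regular} if $|d(U',W')-d(U,W)|\le\eps$ whenever $U'\subseteq U$ and $W'\subseteq W$ satisfy $|U'|\ge\eps|U|$ and $|W'|\ge\eps|W|$. A vertex is \emph{typical} to a set $S$ if it has at least $|S|/3$ neighbours in~$S$. Applying the definition to the set of atypical vertices gives the following.

\begin{lemma}\label{lem:typical}
Let $\eps\le\frac16$, let $(U,W)$ be $\eps$-regular with density at least $\frac12$, and let $S\subseteq W$ with $|S|\ge\eps|W|$. Then all but at most $\eps|U|$ vertices of $U$ are typical to $S$.\qed
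\end{lemma}

We need Szemer\'edi's regularity lemma~\cite{Sze} in its standard tripartite form.

\begin{lemma}[regularity lemma]\label{lem:RL}
For every $\eps>0$ there is an integer $k_1$ such that the following holds for all large $n$ and all spanning subgraphs $G$ of $K_{n,n,n}$. For some $k\le k_1$ and $m\ge(1-\eps)n/k$, each of the three classes contains $k$ disjoint sets of size $m$, called \emph{clusters}, such that all but at most $\eps k^2$ pairs of clusters from different classes are $\eps$-regular in $G$.
\end{lemma}

\subsection{Arcs}

Each edge $uv$ of a graph $H$ gives two \emph{arcs}, $(u,v)$ and $(v,u)$. The first vertex of an arc is its \emph{tail} and the second is its \emph{head}. For a set $F$ of arcs, $d^+_F(v)$ and $d^-_F(v)$ count the arcs of $F$ with tail $v$ and with head $v$, respectively. A \emph{matching from $U$ to $W$} is a matching in $H[U,W]$ whose edges are regarded as arcs with tails in $U$.

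We call $F$ a \emph{partial permutation} if $d_F^+(v)\le1$ and $d_F^-(v)\le1$ for all $v$. Equivalently, $F$ is a matching in the bipartite graph whose sides are two copies of $V(H)$ and whose edges are the arcs of $H$. The deficiency form of Hall's theorem (see, e.g., \cite{LP}) therefore reads as follows.

\begin{lemma}[Hall's theorem]\label{lem:hall}
The largest size of a partial permutation in $H$ equals the minimum of $|V(H)\setminus P|+|\mathrm N(P)|$ over all $P\subseteq V(H)$.
\end{lemma}

\section{Frames}\label{sec:frames}

We shall look for the following structure in the reduced graph.

\begin{definition}[frame]
A set $F$ of arcs of a graph $H$ is a \emph{frame} in $H$ if
\begin{enumerate}[label={\rm(F\arabic*)}]
\item\label{F1} $d_F^+(v)\le1$ and $d_F^+(v)+d_F^-(v)\le2$ for every vertex $v$, and
\item\label{F2} any two tails of arcs in $F$ are joined by a walk of even length in $H$.
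\end{enumerate}
A \emph{monochromatic frame} in a coloured graph is a frame in its red or in its green subgraph.
\end{definition}

A frame in a subgraph of $H$ is also a frame in $H$. Every partial permutation in a connected non-bipartite graph is a frame. In a connected bipartite graph, \ref{F2} says that all tails lie on the same side.

\begin{lemma}[frame lemma]\label{lem:frame}
For every $\gamma>0$ the following holds for all sufficiently small $\eps>0$ and all~$k$. Every coloured graph obtained from $K_{k,k,k}$ by deleting at most $\eps k^2$ edges has a monochromatic frame with at least $(1-\gamma)\frac32k$ arcs.
\end{lemma}

We prove this lemma in Section~\ref{sec:comb}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The idea}

Let $F$ be a frame in a reduced graph, and let $T$ be a tree of order $t$ whose bipartition classes have sizes $t_1\ge t_2$. Spread $T$ evenly over the arcs of $F$, sending the larger class to the tails and the smaller class to the heads. By~\ref{F1}, the number of vertices sent to a cluster $i$ is
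\begin{equation}\label{eq:load}
\frac{t_1d_F^+(i)+t_2d_F^-(i)}{|F|}\le\frac{\max\{t_1+t_2,\,2t_2\}}{|F|}=\frac t{|F|}.
\end{equation}
So each arc accommodates as many vertices as a cluster has, whatever the ratio of $t_1$ to $t_2$. Condition~\ref{F2} lets us pass from one arc to another with the correct parity.

\subsection{The embedding lemma}

The next lemma, proved in Section~\ref{sec:emb}, makes this precise.

\begin{lemma}[embedding lemma]\label{lem:emb}
Let $0<\gamma<\frac13$, $0<\eps\le\gamma/7$ and $\ell\in\mathbb N$, and let $m$ be sufficiently large in terms of these. Let $\mathbb G$ be a graph with at most $\ell$ vertices. Let $G$ be a graph with disjoint vertex sets $V_i$, $i\in V(\mathbb G)$, of size $m$, such that $(V_i,V_j)$ is $\eps$-regular with density at least $\frac12$ for every edge $ij$ of $\mathbb G$. If $F$ is a frame in $\mathbb G$, then $G$ contains every tree $T$ of order $t\le(1-3\gamma)|F|m$ with $\Delta(T)\le m^{1/(5\ell)}$.
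\end{lemma}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\mu<1$. Put $\gamma:=\mu/15$ and choose $\eps\le\gamma/7$ small enough for Lemma~\ref{lem:frame}. Take $k_1$ from Lemma~\ref{lem:RL}, put $\ell:=3k_1$ and $\alpha:=1/(10\ell)$, and let $n$ be large.

Given a colouring of $K_{n,n,n}$, apply Lemma~\ref{lem:RL} to the green subgraph. A pair of clusters from different classes that is $\eps$-regular in green is also $\eps$-regular in red. Join each such pair by an edge, and give this edge a colour in which the pair has density at least $\frac12$. By Lemma~\ref{lem:frame}, the resulting reduced graph has a monochromatic frame $F$ with $|F|\ge(1-\gamma)\frac32k$. We have
\[
(1-3\gamma)|F|m\ge(1-3\gamma)(1-\gamma)(1-\eps)\tfrac32n\ge(1-5\gamma)\tfrac32n=(3-\mu)\tfrac n2.
\]
Also $m\ge\sqrt n$, so $m^{1/(5\ell)}\ge n^\alpha$. By Lemma~\ref{lem:emb}, all the required trees appear in the colour of $F$.
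\end{proof}

\section{Proof of the embedding lemma}\label{sec:emb}

We first assign the vertices of the tree to clusters and then embed them greedily.

\begin{proof}[Proof of Lemma~\ref{lem:emb}]
Asymptotic notation refers to $m\to\infty$. Put $\Delta:=m^{1/(5\ell)}$, and note that $t\le\ell m$ by~\ref{F1}. Discard the isolated vertices of $\mathbb G$ and fix a neighbour $\sigma(i)$ of each remaining vertex $i$. Root $T$ at a vertex $z$ of its larger bipartition class.

\smallskip
{\sl Cutting the tree.}
As long as some vertex other than $z$ has at least $\sqrt m$ descendants (counting itself), choose a deepest such vertex and cut it off together with its descendants. The subtrees cut off and the subtree that finally remains are the \emph{pieces}. The \emph{top} of a piece is its vertex closest to~$z$, and its \emph{level $j$} consists of its vertices at distance $j$ from the top. There are $r\le\ell\sqrt m+1$ pieces, and each has at most $1+\Delta\sqrt m=o(m)$ vertices. List them in reverse order of removal. Then the first piece contains $z$, and the parent of every other top lies in an earlier piece.

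\begin{fact}\label{fac:h}
There is a homomorphism $h\colon T\to\mathbb G$ such that
\begin{enumerate}[label={\rm(h\arabic*)}]
\item\label{h1} $h$ is constant on each level of each piece,
\item\label{h2} $h(x)=\sigma(h(y))$ whenever $x$ is a top with parent $y$, and
\item\label{h3} $|h^{-1}(i)|\le(1-2\gamma)m$ for all $i$.
\end{enumerate}
\end{fact}

To prove this, choose an arc of $F$ for each piece $P$, uniformly and independently at random. Let $\psi$ send a vertex of $P$ to the tail of this arc if its distance from $z$ is even, and to the head otherwise. By~\eqref{eq:load}, the mean of $|\psi^{-1}(i)|$ is at most $(1-3\gamma)m$. Its variance is at most $\sum_P|P|^2\le t\max_P|P|=o(m^2)$. By Chebyshev's inequality we can thus fix the arcs so that $|\psi^{-1}(i)|\le(1-\frac52\gamma)m$ for each of the at most $\ell$ clusters $i$.

We now define $h$ piece by piece, starting with $h:=\psi$ on the first piece. Let $P$ be a later piece, let $x$ be its top and let $y$ be the parent of $x$. Put $h(x):=\sigma(h(y))$. If $q$ is the distance from $z$ to $x$, then $h$ maps the $z$--$x$ path to a walk of length $q$ from the tail $\psi(z)$ to $h(x)$. Moreover, $\psi(x)$ is a tail if $q$ is even and a head if $q$ is odd. So~\ref{F2} gives a walk from $\psi(z)$ to $\psi(x)$ whose length has the parity of $q$. Hence there is an even walk from $h(x)$ to $\psi(x)$.

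A shortest such walk visits no vertex twice at times of equal parity, so its length is less than~$2\ell$. Extend it to an infinite walk $w_0w_1\dots$ by going back and forth along the arc chosen for $P$, and let $h$ map level $j$ of $P$ to $w_j$. Then $h$ agrees with $\psi$ on all levels $j\ge2\ell$ of $P$.

This yields a homomorphism satisfying~\ref{h1} and~\ref{h2}. It differs from $\psi$ on at most $r\Delta^{2\ell}=O(m^{9/10})$ vertices, so~\ref{h3} holds too. This proves Fact~\ref{fac:h}.

\smallskip
{\sl Embedding the pieces.}
In each $V_i$ reserve a set $W_i$ of $\lfloor\gamma m\rfloor$ vertices for the tops. We embed the pieces in order, each level by level, and place every vertex $x$ in $V_{h(x)}$. Let $P$ be the current piece, and let $U_i$ be the set of vertices of $V_i\setminus W_i$ not used by earlier pieces. By~\ref{h3} we have $|U_i|\ge\gamma m$. For $x\in P$ put $S(x):=W_{h(x)}$ if $x$ is the top, and $S(x):=U_{h(x)}$ otherwise. We map $x$ to an unused vertex of $S(x)$ that is
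\begin{enumerate}[label={\rm(\roman*)}]
\item\label{e1} adjacent to the image of the parent of $x$, if $x\ne z$, and
\item\label{e2} typical to $W_{\sigma(h(x))}$ and to $S(x')$ for all children $x'$ of $x$ in $P$.
\end{enumerate}
It remains to check that such a vertex exists. If $x\neq z$, then the image of its parent was chosen typical to $S(x)$; when $x$ is a top, this follows from~\ref{h2}. So at least $\lfloor\gamma m\rfloor/3$ vertices of $S(x)$ satisfy~\ref{e1}, and this is also true for $x=z$. At most $\max\{r,|P|\}=o(m)$ vertices of $S(x)$ have been used. By~\ref{h1}, condition~\ref{e2} involves at most two sets, so by Lemma~\ref{lem:typical} it excludes at most $2\eps m$ vertices. Since $2\eps<\gamma/3$, a suitable vertex remains.
\end{proof}

\section{Coloured tripartite graphs contain large frames}\label{sec:comb}

Let $K$ be a coloured graph as in Lemma~\ref{lem:frame} and put $s:=\sqrt\eps\,k$. At most $s^2$ edges are missing, so at most $2s$ vertices are incident with more than $s$ missing edges. Delete these vertices. Then
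\begin{equation}\label{eq:deg}
\text{every vertex is adjacent to all but at most $s$ vertices outside its own class.}
\end{equation}
We shall delete at most $40s$ further vertices, and $K$ and $V$ always denote the current graph and its vertex set. Throughout, \eqref{eq:deg} holds and each of the three classes has between $k-42s$ and $k$ vertices. The two propositions below use nothing else, so they apply at every stage.

We write $a\gtrsim b$ if $a\ge b-cs$ for an absolute constant $c$. As $s/k=\sqrt\eps$ is as small as we wish, it suffices to find a monochromatic frame of size $\gtrsim\frac32k$. A vertex set is \emph{large} if it has more than $2s$ elements.

\subsection{Two tools}

\begin{proposition}\label{prop:tool}
The graph $K$ has the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{t:match} If no class meets both $U$ and $W$, then every maximal matching in $K[U,W]$ has at least $\min\{|U|,|W|\}-s$ edges. If in addition $U$ and $W$ are large, then $K[U,W]$ is connected.
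\item\label{t:tri} Three large sets, one from each class, span a connected graph containing a triangle.
\item\label{t:perm} If no class contains more than half of a set $X$, then $K[X]$ has a partial permutation of size at least $|X|-2s$.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\eqref{eq:deg}, a maximal matching that misses a vertex of $U$ misses at most $s$ vertices of $W$. Also, any two vertices have a common neighbour in every large set that avoids their classes. This gives~\ref{t:match} and~\ref{t:tri}.

For~\ref{t:perm}, let $\emptyset\ne P\subseteq X$. If $P$ lies in one class, then $|\mathrm N(P)\cap X|\ge|X|/2-s\ge|P|-s$. Otherwise $|\mathrm N(P)\cap X|\ge|X|-2s\ge|P|-2s$. Now apply Lemma~\ref{lem:hall}.
\end{proof}

Part~\ref{t:match} will be used without further mention. The next proposition is the key step.

\begin{proposition}\label{prop:odd}
Suppose that one colour has a non-bipartite component $D$, and that some set of at most $8s$ vertices meets all edges of this colour outside $D$. Then $K$ has a monochromatic frame of size $\gtrsim\frac32k$.
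\end{proposition}

\begin{proof}
Say $D$ is red. If there is a red partial permutation of size at least $\frac32k$, then all but at most $16s$ of its arcs lie in $D$, and these form a frame.

Otherwise, apply Lemma~\ref{lem:hall} to the red subgraph. We obtain a set $P$ such that the set $Q$ of vertices with no red neighbour in $P$ satisfies
\begin{equation}\label{eq:PQ}
|V\setminus P|+|V\setminus Q|<\tfrac32k.
\end{equation}
By Proposition~\ref{prop:tool}\ref{t:perm}, $K$ has a partial permutation of size $\gtrsim3k$. Let $F$ consist of those of its arcs that have their tail in $P$ and their head in $Q$. These arcs are green, and $|F|\gtrsim\frac32k$ by~\eqref{eq:PQ}.

It remains to show that the green graph on $P\cup Q$ is connected and non-bipartite. By~\eqref{eq:PQ} we have $|P\cap Q|\gtrsim\frac32k$, so $P\cap Q$ meets two classes in sets $U$ and $W$ of size $\gtrsim k/4$. We also have $|V\setminus(P\cup Q)|<\frac34k$, so $P\cup Q$ meets the third class in a set of size $\gtrsim k/4$. All edges of $K[P\cup Q]$ with an end in $U\cup W$ are green. By Proposition~\ref{prop:tool}\ref{t:tri}, our three sets therefore span a connected green graph containing a triangle. Finally, every vertex of $P\cup Q$ has a green neighbour in $U\cup W$.
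\end{proof}

\subsection{Finding the frame}

Call a set \emph{wide} if it has a large intersection with at least two classes. If a set is not wide, then some $4s$ or fewer of its vertices meet all the edges inside it.

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
There are two cases.

\smallskip
{\sl Case 1: $V$ has a partition into wide sets $X$ and $Y$ such that $K[X,Y]$ is monochromatic, say green.}

Let $X_i$ and $Y_i$ be the intersections of $X$ and $Y$ with the $i$-th class. Delete the vertices of those of these six sets that are not large. Now $K[X,Y]$ is connected. Indeed, in the cyclic sequence $X_1,Y_2,X_3,Y_1,X_2,Y_3$ any two consecutive non-empty sets span a connected graph. At most one $X_i$ and at most one $Y_j$ are empty, and if both are, then $i\ne j$ and so they are consecutive.

By symmetry we may assume that $|X|\gtrsim\frac32k$ and that the sizes $x_i:=|X_i|$ satisfy $x_1\ge x_2\ge x_3$. If $X$ contains a green edge, then the green graph is connected and non-bipartite, and Proposition~\ref{prop:odd} finishes the proof. So let $K[X]$ be red.

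If $x_2+x_3>k$, then all $X_i$ are non-empty, hence large, and none contains more than half of~$X$. By Proposition~\ref{prop:tool}\ref{t:tri} and~\ref{t:perm}, $K[X]$ has a red frame of size $\gtrsim\frac32k$.

If $x_2+x_3\le k$, then $x_3\le k/2$, $|Y_2|\gtrsim k-x_2\ge x_3$ and $|Y_3|\gtrsim k-x_3$. Take three maximal matchings: one from $X_3$ to $Y_2$, one from $X_1\cup X_2$ to $Y_3$, and one from the still unmatched vertices of $X_1\cup X_2$ to all of $Y_3$. Their union satisfies~\ref{F1} and has all its tails in $X$. So it is a green frame, and its size is
\[
\gtrsim x_3+\min\{x_1+x_2,\,2(k-x_3)\}=\min\{|X|,\,2k-x_3\}\gtrsim\tfrac32k.
\]

\smallskip
{\sl Case 2: There is no such partition.}

List the vertex sets $D_1,D_2,\dots$ of the components of one colour, including isolated vertices. Let $j$ be minimal such that $\bigcup_{i\le j}D_i$ is wide. Then $\bigcup_{i<j}D_i$ is not wide. Neither is $\bigcup_{i>j}D_i$, since otherwise we would be in Case~1. So some set of at most $8s$ vertices meets all edges of this colour outside $D_j$. By Proposition~\ref{prop:odd} we may assume that the component on $D_j$ is bipartite. The same applies to the other colour. Thus, after deleting at most $16s$ vertices, both colours are bipartite.

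Fix a bipartition of each colour. Give every vertex a label $ab\in\{0,1\}^2$, where $a$ is its side in red and $b$ is its side in green. An edge whose ends agree in the first digit is green, and an edge whose ends agree in the second digit is red. In particular, vertices with equal labels are not adjacent. For each class and each label, delete the vertices of that class with that label unless they form a large set. This removes at most $24s$ vertices, and by~\eqref{eq:deg} no label now occurs in two classes. As there are only four labels, two of the classes, $B$ and $C$, carry a single label each. The third class $A$ uses only the other two labels. We may assume that $B$ has label $00$.

Say that a colour \emph{splits} $A$ if there is a partition $A=A_B\cup A_C$ into sets that are large or empty, such that all edges of $K[A_B,B]$ and $K[A_C,C]$ have this colour. Partitioning $A$ by labels, we see the following. If $C$ has label $11$, then both colours split $A$. If $C$ has label $01$, then $K[B,C]$ is green and red splits $A$. The label $10$ gives the same with the colours exchanged. We now forget the labels. Two subcases remain, and each is symmetric in $B$ and $C$.

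\smallskip
{\sl Case 2a: Both colours split $A$.}

The majority colour of a maximal matching in $K[B,C]$, say red, gives a monochromatic matching $M$ of size $\gtrsim k/2$. Take a red split, where by symmetry $|A_B|\ge|A_C|$. Orient $M$ from $C$ to $B$. Add a maximal matching from $A_B$ to $B$ and a maximal matching from $C\setminus V(M)$ to $A_C$. The resulting set $F$ of red arcs satisfies~\ref{F1}, and
\[
|F|\gtrsim|M|+|A_B|+\min\{k-|M|,\,|A_C|\}=\min\{k+|A_B|,\,|M|+|A|\}\gtrsim\tfrac32k.
\]
The edges of $K[A_B,B]$, $M$ and $K[A_C,C]$ form a connected bipartite graph between $A_B\cup C$ and $B\cup A_C$ (we ignore vertices on none of these edges). All tails lie in $A_B\cup C$, so $F$ is a frame.

\smallskip
{\sl Case 2b: $K[B,C]$ is green and red splits $A$.}

Again let $|A_B|\ge|A_C|$. Take a maximal matching in $K[A,C]$, and let $M$ and $M'$ be its sets of red and green edges, so that $|M|+|M'|\gtrsim k$.

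If $|M|\le k/2$, orient $M'$ from $A$ to $C$ and add a maximal matching from $B$ to $C$. This gives a frame of size $\gtrsim\frac32k$ in the connected bipartite green graph $K[B,C]\cup M'$.

So suppose that $|M|>k/2$. As $|A_C|\le k/2$, some edge of $M$ meets $A_B$. Hence the edges of $K[A_B,B]$, $M$ and $K[A_C,C]$ form a connected bipartite red graph between $A$ and $B\cup C$. Orient $M$ from $C$ to $A$, and add arcs from $B$ to $A_B$ as long as~\ref{F1} permits. The result is a red frame $F$. If every vertex of $B$ is a tail, then $|F|=|B|+|M|\gtrsim\frac32k$. Otherwise, by~\eqref{eq:deg}, all but at most $s$ vertices of $A_B$ are heads of two arcs. Moreover, $M\cup M'$ covers all but $O(s)$ vertices of $A$ and $M'$ avoids $A_C$, so $\gtrsim|A_C|$ arcs of $M$ end in $A_C$. Therefore
\[
|F|\gtrsim2|A_B|+|A_C|\ge\tfrac32|A|\gtrsim\tfrac32k.\qedhere
\]
\end{proof}

\section{Concluding remarks}

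A colouring from Case~1 shows that the constant $\frac32$ is best possible in Theorem~\ref{thm:main}, and hence in Lemma~\ref{lem:frame}. For even $n$, let $X$ contain half of each class of $K_{n,n,n}$. Colour the edges leaving $X$ green and all other edges red. Then no monochromatic tree has a bipartition class with more than $3n/2$ vertices. On the other hand, for every fixed $\alpha>0$ there are trees with such a class that have maximum degree at most $n^\alpha$ and order $(\frac32+o(1))n$.

As in~\cite{BHP}, our exponent $\alpha$ is very small, because the connecting walks in Fact~\ref{fac:h} are bounded only in terms of the number of clusters. In particular, the argument does not answer Schelp's question, recorded in~\cite{BHP}, about trees of linear maximum degree.

\begin{thebibliography}{99}

\bibitem{BKLL} J.~Balogh, A.~Kostochka, M.~Lavrov, and X.~Liu, \emph{Monochromatic connected matchings in 2-edge-colored multipartite graphs}, arXiv:1905.04653.

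\bibitem{BPS} G.~Besomi, M.~Pavez-Sign\'e, and M.~Stein, \emph{Degree conditions for embedding trees}, SIAM J. Discrete Math. \textbf{33} (2019), 1521--1555.

\bibitem{BHP} J.~B\"ottcher, J.~Hladk\'y, and D.~Piguet, \emph{The tripartite Ramsey number for trees}, J. Graph Theory \textbf{69} (2012), 264--300; arXiv:0904.3433.

\bibitem{DPRS} A.~Davoodi, D.~Piguet, H.~\v{R}ada, and N.~Sanhueza-Matamala, \emph{The asymptotic version of the Erd\H{o}s--S\'os conjecture and beyond}, arXiv:2603.17755.

\bibitem{GRSS} A.~Gy\'arf\'as, M.~Ruszink\'o, G.~N. S\'ark\"ozy, and E.~Szemer\'edi, \emph{Tripartite Ramsey numbers for paths}, J. Graph Theory \textbf{55} (2007), 164--174.

\bibitem{HLT} P.~E. Haxell, T.~\L{}uczak, and P.~W. Tingley, \emph{Ramsey numbers for trees of small maximum degree}, Combinatorica \textbf{22} (2002), 287--320.

\bibitem{KPS} J.~Katz, M.~Pavez-Sign\'e, and J.~Skokan, \emph{A degree version of the Burr--Erd\H{o}s conjecture on trees}, arXiv:2606.02389.

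\bibitem{LP} L.~Lov\'asz and M.~D. Plummer, \emph{Matching theory}, North-Holland, Amsterdam, 1986.

\bibitem{Luczak} T.~\L{}uczak, \emph{$R(C_n,C_n,C_n)\le(4+o(1))n$}, J. Combin. Theory Ser. B \textbf{75} (1999), 174--187.

\bibitem{Sze} E.~Szemer\'edi, \emph{Regular partitions of graphs}, Probl\`emes combinatoires et th\'eorie des graphes (Orsay, 1976), CNRS, Paris, 1978, pp.~399--401.

\bibitem{Wood} D.~R. Wood, \emph{The Erd\H{o}s--S\'os theorem}, arXiv:2609.17877.

\end{thebibliography}

\end{document}
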